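# A direct proof of the Gauss–Green and De Giorgi theorems on the Poisson configuration space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruè and Suzuki proved that a BV function $F\in L^2$ on the Poisson configuration space over $\mathbb R^n$ has a total variation measure $|DF|$ satisfying a Gauss–Green formula. For a set, they identified this measure with the one-codimensional Poisson measure on the reduced boundary. Their construction of $|DF|$ passes through the heat flow on vector fields, a Bakry–Émery inequality, the equivalence of three definitions of BV, and a coarea formula. We give a proof that uses none of these: $|DF|$ is the increasing limit of the averaged variation measures of the Euclidean slices of $F$. The proof works in $L^p$ for every $p>1$. The coarea formula and the equivalence of the definitions follow as consequences.

## 1. The theorem

### 1.1 Definitions

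The definitions are those of [BS], written in coordinates.

**Variation.** Let $n\ge1$. Let $\Upsilon$ be the space of locally finite subsets of $\mathbb R^n$, viewed as sums of Dirac masses, with the vague topology. Let $\pi$ be the Poisson measure with Lebesgue intensity. Write $f^*(\gamma)=\sum_{x\in\gamma}f(x)$.

A *field* is a Borel map $V:\Upsilon\times\mathbb R^n\to\mathbb R^n$, of which only the values $V(\gamma,x)$ with $x\in\gamma$ matter. Put
$$\langle V,W\rangle(\gamma)=\sum_{x\in\gamma}V(\gamma,x)\cdot W(\gamma,x),\qquad \|V\|=\langle V,V\rangle^{1/2}.$$

A *cylinder function* is $G=\Phi(f_1^*,\dots,f_N^*)$ with $\Phi\in C_b^\infty(\mathbb R^N)$ and $f_i\in C_c^\infty(\mathbb R^n)$. A *cylinder field* is a finite sum $V=\sum_aG_av_a$ with cylinder functions $G_a$ and $v_a\in C_c^\infty(\mathbb R^n;\mathbb R^n)$. Set
$$\nabla G=\sum_i\partial_i\Phi(f_1^*,\dots,f_N^*)\nabla f_i,\qquad \operatorname{div}V=\sum_a\big(\langle\nabla G_a,v_a\rangle+G_a(\operatorname{div}v_a)^*\big).$$
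The divergence, written $\nabla^*V$ in [BS], lies in $L^q(\pi)$ for all $q<\infty$.

Throughout, $F$ is a Borel function in $L^p(\pi)$ for some $1<p<\infty$, and
$$L(V)=\int F\operatorname{div}V\,d\pi,\qquad \mathcal V(F)=\sup\{L(V):V\text{ a cylinder field},\ \|V\|\le1\}.$$

**Slices.** Let $B$ be a closed ball or cube with interior $U$. Cubes are needed only in Section 5. Let $\mathcal X_B$ be the set of cylinder fields with all $v_a$ supported in $U$. Let $\Delta\subset(\mathbb R^n)^k$ be the set of tuples with a repeated point, and put $D_k=U^k\setminus\Delta$.

Let $\Omega$ be the set of pairs $\omega=(k,\eta)$, where $k\ge0$ is an integer and $\eta$ is a configuration in $B^c$. Give it the finite measure
$$m=\sum_k\frac{e^{-|B|}}{k!}\,\delta_k\otimes\pi_{B^c},$$
where $\pi_{B^c}$ is the Poisson measure on $B^c$. For $x\in B^k\setminus\Delta$ put $\iota_\omega x=\eta+\sum_i\delta_{x_i}$. The slices of $F$ and of a set $A\subset\Upsilon$ are $F_\omega=F\circ\iota_\omega$ and $A_\omega=\iota_\omega^{-1}A$. They are symmetric in $x_1,\dots,x_k$. By the definition of the Poisson measure,
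$$\int F\,d\pi=\int_\Omega\int_{D_k}F_\omega\,dx\,dm(\omega).\tag{1}$$
For $k=0$ the slice is a single point of unit mass. It carries no variation, boundary or surface measure.

**Surface measure.** The spherical Hausdorff measure is $\mathcal S^s=\sup_{\delta>0}\mathcal S^s_\delta$. Here $\mathcal S^s_\delta$ is the infimum of $\sum_i\alpha_sR_i^s$ over countable covers by open balls of radii $R_i<\delta$, and $\alpha_s$ is the volume of the unit ball of $\mathbb R^s$. Using the slices for $B=B_r=\{|x|\le r\}$, define
$$\rho_r(A)=\int_\Omega\mathcal S^{nk-1}(A_\omega)\,dm(\omega),\qquad \rho^1=\lim_{r\to\infty}\rho_r.$$

**Reduced boundary.** Let $E\subset\Upsilon$ be Borel, and again take $B=B_r$. Let $\partial^*E_\omega$ be the set of $x\in B^k\setminus\Delta$ at which both $E_\omega$ and $B^k\setminus E_\omega$ have positive upper Lebesgue density. Define
$$\partial_r^*E=\bigcup_\omega\iota_\omega(\partial^*E_\omega),\qquad \partial^*E=\bigcup_{i\in\mathbb N}\ \bigcap_{j\in\mathbb N,\,j\ge i}\partial^*_jE.$$
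In [BS] the densities are taken in the quotient of $B^k\setminus\Delta$ by permutations. This gives the same set, because the quotient map is a local isometry and small relative balls of radius $s$ in $B^k$ have volume comparable to $s^{nk}$.

Section 4 checks that these definitions make sense: the sets $\partial_r^*E$ are Borel, and the $\rho_r$ are Borel measures increasing in $r$.

### 1.2 Statement

**Theorem 1.** *Let $F\in L^p(\pi)$, $p>1$, with $\mathcal V(F)<\infty$.*

**(a)** *There are a unique finite Borel measure $|DF|$ and a $|DF|$-a.e. unique field $\sigma$, with $\|\sigma\|=1$ $|DF|$-a.e., such that*
$$\int F\operatorname{div}V\,d\pi=\int\langle V,\sigma\rangle\,d|DF|\qquad\text{for every cylinder field }V.\tag{2}$$
*Moreover, $|DF|(\Upsilon)=\mathcal V(F)$.*

**(b)** *If $F=1_E$, then $|DF|=\rho^1|_{\partial^*E}$.*

**(c)** *For a.e. $t$ we have $\mathcal V(1_{\{F>t\}})<\infty$, and $|DF|=\int_{\mathbb R}|D1_{\{F>t\}}|\,dt$.*

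A cylinder field can have unbounded norm $\|V\|$. For $V\in\mathcal X_B$, the right side of (2) therefore means the limit as $N\to\infty$ of the integral over $\{\gamma(B)\le N\}$. This equals the Lebesgue integral whenever the latter exists, in particular for bounded $V$. Some such convention is also needed in [BS], since Section 6 shows that $\langle V,\sigma\rangle$ need not be integrable even for bounded $F$. Uniqueness already holds if (2) is required only for bounded cylinder fields.

### 1.3 Previous work and what is new

For $F\in L^2$, parts (a) and (b) are the main theorem of Bruè and Suzuki [BS, Theorems 6.15 and 7.7]. They define $|DF|$ by the formula in (c). The Wiener space analogues are due to Fukushima and Hino [FH] and Hino [H], with the surface measure of Feyel and de La Pradelle [FP].

The proof in [BS] is the only earlier one I know. It has four stages.

1. A slicing identity is proved by quantitative approximation of cylinder fields.
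2. Perimeter measures of sets are built by gluing the normals of their slices.
3. The Hodge Laplacian on $\Upsilon$, an intertwining theorem and a Weitzenböck formula give a Bakry–Émery inequality. This identifies $\mathcal V(F)$ with a relaxed variation.
4. That identification gives a coarea formula, which transfers the result from sets to functions.

The authors explain that they take this route because they could not build $|DF|$ directly by finite-dimensional approximation [BS, §1.4].

We give such a direct construction. It needs only a scalar inequality and the total mass of each approximating measure, both stated in (5) below. Stages 3 and 4 disappear, and no normals are glued. In stage 1, an exact algebraic lifting of Euclidean test fields (Lemma 3) replaces the error estimates on configuration space. No result of [BS] is used.

The range $1<p<2$ of Theorem 1 is new. Section 5, which is not needed for Theorem 1, recovers the equivalence theorem of [BS]. It also proves that the variational and relaxed variations agree for $1<p<2$, which was left open in [BS, Remark 5.22].

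Several ideas are borrowed. Slicing, and the pasting of test fields over slices, come from [H] and [BS]. The Hilbert space Riesz theorem and the splitting $1=G+(1-G)$ both occur in [BS]. Viewing $|DF|$ as a least dominating measure is standard in metric spaces; see [DM, Theorem 3.3].

### 1.4 Standard facts

For a bounded open set $D\subset\mathbb R^d$ and $u\in L^1(D)$, let
$$\operatorname{Var}(u,D)=\sup\Big\{\int_Du\operatorname{div}\phi\,dx:\ \phi\in C_c^\infty(D;\mathbb R^d),\ |\phi|\le1\Big\}.$$
If this is finite, we write $u\in BV(D)$. There is then a finite measure $|Du|$ on $D$ with $|Du|(O)=\operatorname{Var}(u,O)$ for open $O\subset D$, and $\int u\operatorname{div}\phi\le\int|\phi|\,d|Du|$ for $\phi\in C_c^\infty(D;\mathbb R^d)$.

* **De Giorgi–Federer** [AFP, 3.59, 3.61], [F, 3.2.26]. If $1_S\in BV(D)$, then $|D1_S|$ is $\mathcal S^{d-1}$ restricted to the points of $D$ where both $S$ and $D\setminus S$ have positive upper density.
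* **Traces** [AFP, 3.87]. If moreover $D$ is convex, then $1_S$ has an approximate limit from within $D$ at $\mathcal S^{d-1}$-a.e. point of $\partial D$. At such a point, $S$ or $D\setminus S$ has density zero.
* **Coarea** [AFP, 3.40]. If $u\in BV(D)$, then $1_{\{u>t\}}\in BV(D)$ for a.e. $t$, and $|Du|=\int|D1_{\{u>t\}}|\,dt$.

We also use the following consequence of the regularity of finite measures on $\mathbb R^N$.

**(A)** Let $\lambda$ be a finite measure on a $\sigma$-algebra generated by a family of real functions. Then every indicator is a $\lambda$-a.e. limit of functions $\Phi(\xi_1,\dots,\xi_N)$, with $\xi_i$ in the family and $\Phi\in C_c^\infty(\mathbb R^N;[0,1])$.

This applies to the Borel sets of $\Upsilon$, which are generated by the $f^*$ with $f\in C_c^\infty(\mathbb R^n)$.

## 2. Slicing

Fix $B$. Permutations $\tau$ act on $(\mathbb R^n)^k$ by permuting the $k$ blocks. For a vector field $\phi=(\phi_1,\dots,\phi_k)$ on $B^k$, put
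$$\operatorname{Sym}\phi=\frac1{k!}\sum_\tau\tau^{-1}\circ\phi\circ\tau.$$
Symmetrisation does not increase $\sup|\phi|$. It does not change $\int u\operatorname{div}\phi$ when $u$ is symmetric.

Call a smooth field $\phi$ on $B^k$ *admissible* if $\operatorname{Sym}\phi=\phi$ and, for some compact $K\subset U$, each $\phi_i$ vanishes when $x_i\notin K$. For $V\in\mathcal X_B$, the slice
$$V_\omega(x)=\big(V(\iota_\omega x,x_i)\big)_{i\le k}$$
extends to an admissible field. Directly from the definitions,
$$|V_\omega|=\|V\|_\omega,\qquad \operatorname{div}V_\omega=(\operatorname{div}V)_\omega.\tag{3}$$

The first lemma says that neither the boundary of $B^k$ nor the diagonal contributes to integration by parts.

**Lemma 2.** *If $u\in BV(D_k)$ and $\phi$ is admissible, then $\int_{D_k}u\operatorname{div}\phi\,dx\le\int_{D_k}|\phi|\,d|Du|$.*

*Proof.* Take $\zeta_\varepsilon\in C_c^\infty(U;[0,1])$, equal to $1$ near $K$ and tending to $1$ pointwise on $U$. Take a smooth $\theta:\mathbb R^n\to[0,1]$ with $\theta(z)=0$ for $|z|\le1$ and $\theta(z)=1$ for $|z|\ge2$. Put
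$$Z_\varepsilon(x)=\prod_i\zeta_\varepsilon(x_i)\prod_{i<j}\theta\Big(\frac{x_i-x_j}\varepsilon\Big)\in C_c^\infty(D_k).$$
In $\nabla Z_\varepsilon\cdot\phi$, the terms containing $\nabla\zeta_\varepsilon$ vanish. Each other term is at most $C\varepsilon^{-1}|\phi_i-\phi_j|\,1_{\{|x_i-x_j|\le2\varepsilon\}}$ in absolute value.

For the transposition $\tau=(i\,j)$ we have $\phi_j(x)=\phi_i(\tau x)$, so $|\phi_i-\phi_j|\le C|x_i-x_j|$. Hence $\operatorname{div}(Z_\varepsilon\phi)\to\operatorname{div}\phi$ boundedly and pointwise on $D_k$. Let $\varepsilon\to0$ in $\int u\operatorname{div}(Z_\varepsilon\phi)\le\int|\phi|\,d|Du|$. ∎

The second lemma says that cylinder fields detect the whole variation of a slice.

**Lemma 3.** *There is a sequence $V_j\in\mathcal X_B$ with $\|V_j\|\le1$ such that, for every $\omega=(k,\eta)$ and every symmetric $u\in L^1(D_k)$,*
$$\operatorname{Var}(u,D_k)\le\sup_j\int_{D_k}u\operatorname{div}(V_j)_\omega\,dx.$$

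*Proof.* It suffices to treat one $k\ge1$ at a time. Call $\phi$ *elementary* if it has a single nonzero block, of the form
$$\phi_i(x)=v(x_i)\prod_{j\ne i}f_j(x_j),$$
where $v\in C_c^\infty(U;\mathbb R^n)$ and the $f_j\in C_c^\infty(U)$ have pairwise disjoint supports. Then the field
$$W=\frac1{k!}\Big(\prod_{j\ne i}f_j^*\Big)v$$
satisfies $W_\omega=\operatorname{Sym}\phi$ for all $\omega=(k,\eta)$. To see this, expand the product: every term that uses a point twice vanishes.

Finite sums of elementary fields are $C^1$-dense in $C_c^\infty(D_k;\mathbb R^{nk})$. Indeed, a partition of unity reduces this to a field supported in a product of disjoint balls. Approximate such a field in $C^1$ by polynomials, and multiply by a product of cutoffs.

Thus $\operatorname{Var}(\cdot,D_k)$ is computed by a countable family of such sums $\phi$, each with $\max|\phi|<1$. For each of them we have a field $W=\sum_aP_a(\mathbf f^*)v_a$ with $W_\omega=\operatorname{Sym}\phi$. Here the $P_a$ are polynomials and $\mathbf f$ is a finite list of functions in $C_c^\infty(U)$.

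It remains to cut off $W$ without changing these slices. Add the products $v_a\cdot v_b$ to the list $\mathbf f$, so that $\|W\|^2=Q(\mathbf f^*)$ for a polynomial $Q$. On $\{\gamma(B)=k\}$, the vector $\mathbf f^*$ ranges over a bounded set on which $Q\le\max|\phi|^2<1$. Choose $\psi\in C_c^\infty(\{Q<1\};[0,1])$ equal to $1$ on that set. Then $V=\psi(\mathbf f^*)W$ belongs to $\mathcal X_B$ and satisfies $\|V\|\le1$ on all of $\Upsilon$. It still has $V_\omega=\operatorname{Sym}\phi$ for all $\omega=(k,\eta)$. ∎

Let $\mathcal V_B(F)=\sup\{L(V):V\in\mathcal X_B,\ \|V\|\le1\}$.

**Proposition 4.** *We have*
$$\mathcal V_B(F)=\int_\Omega\operatorname{Var}(F_\omega,D_k)\,dm(\omega).\tag{4}$$
*If this is finite, the Borel measure $\mu_B(A)=\int_\Omega|DF_\omega|(A_\omega\cap D_k)\,dm(\omega)$ satisfies*
$$\mu_B(\Upsilon)=\mathcal V_B(F),\qquad L(V)\le\int\|V\|\,d\mu_B\quad(V\in\mathcal X_B).\tag{5}$$

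*Proof.* For open $O\subset D_k$, the map $\omega\mapsto\operatorname{Var}(F_\omega,O)$ is a countable supremum of measurable functions. If the right side of (4) is finite, the monotone class theorem therefore shows that $\mu_B$ is well defined. Then (1), (3) and Lemma 2 give the inequality in (5), and hence "$\le$" in (4).

For the converse, put
$$\ell_V(\omega)=\int_{D_k}F_\omega\operatorname{div}V_\omega\,dx,$$
so that $\int\ell_V\,dm=L(V)$. Let $\Lambda$ be the closure in $L^1(m)$ of $\{\ell_V:V\in\mathcal X_B,\ \|V\|\le1\}$. Every element of $\Lambda$ has integral at most $\mathcal V_B(F)$.

We claim that $\Lambda$ is closed under maxima. If $f\in C_c^\infty(\mathbb R^n)$ is constant on $B$, then $f^*$ depends only on $\omega$. These functions generate the $\sigma$-algebra of $\Omega$: those with $f=0$ on $B$ determine $\eta$, and one with $f=1$ on $B$ then determines $k$.

Let $V,W\in\mathcal X_B$ have norm at most $1$. By (A), there are cylinder functions $0\le H_j\le1$, depending only on $\omega$, that converge $m$-a.e. to $1_{\{\ell_V>\ell_W\}}$. Hence
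$$\ell_{H_jV+(1-H_j)W}=H_j\ell_V+(1-H_j)\ell_W\longrightarrow\max(\ell_V,\ell_W)\quad\text{in }L^1(m).$$
The claim follows, since the maximum is continuous in $L^1(m)$.

For the fields of Lemma 3 we obtain $\int\max_{j\le N}\ell_{V_j}\,dm\le\mathcal V_B(F)$ for every $N$. Monotone convergence gives "$\ge$" in (4). ∎

## 3. Proof of Theorem 1

Write $\mu_r=\mu_{B_r}$ for $r\in\mathbb N$, and put $M=\mathcal V(F)$.

**Step 1: the measure.** Let $r<s$, and let $0\le G\le1$ be a cylinder function. For $V\in\mathcal X_{B_r}$ with $\|V\|\le1$, (5) gives
$$L(V)=L(GV)+L((1-G)V)\le\int G\,d\mu_s+\int(1-G)\,d\mu_r.$$
The supremum of the left side is $\mu_r(\Upsilon)$. Hence $\int G\,d\mu_r\le\int G\,d\mu_s$. By (A), applied to $\mu_r+\mu_s$, we get $\mu_r\le\mu_s$.

So $\mu=\lim_r\mu_r$ is a Borel measure. It will be $|DF|$. Every cylinder field lies in some $\mathcal X_{B_r}$, so
$$\mu(\Upsilon)=M,\qquad |L(V)|\le\int\|V\|\,d\mu\quad\text{for all cylinder fields }V.\tag{6}$$

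**Step 2: the unit field.** Consider the Hilbert space of fields with $\int\|V\|^2d\mu<\infty$. It is the $\mathbb R^n$-valued $L^2$ space of the measure $\gamma(dx)\,\mu(d\gamma)$. By (6), $L$ has norm at most $M^{1/2}$ on the subspace of bounded cylinder fields.

The Riesz theorem gives $\sigma$ in the closure of this subspace such that $\int\|\sigma\|^2d\mu\le M$ and (2) holds for bounded $V$. Taking the supremum over $\|V\|\le1$ gives $M\le\int\|\sigma\|\,d\mu$. Therefore
$$\int(1-\|\sigma\|)^2\,d\mu\le M-2M+M=0,$$
and $\|\sigma\|=1$ $\mu$-a.e.

**Step 3: unbounded fields.** Let $V\in\mathcal X_B$, so that $\|V\|^2\le C\gamma(B)$, and let $N\in\mathbb N$. Choose $h_j\in C_c^\infty(\mathbb R^n;[0,1])$ decreasing to $1_B$. Choose a smooth $\psi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,N]$ and to $0$ on $[N+1,\infty)$. Then $H_j=\psi(h_j^*)$ satisfies
$$H_j\to1_{\{\gamma(B)\le N\}},\qquad \|H_jV\|^2\le C(N+1),\qquad \operatorname{div}(H_jV)=H_j\operatorname{div}V.$$
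Apply Step 2 to $H_jV$ and let $j\to\infty$. This gives (2) with both integrals restricted to $\{\gamma(B)\le N\}$. Now let $N\to\infty$.

**Step 4: uniqueness.** Let $(\mu',\sigma')$ be another pair satisfying (2) for bounded cylinder fields. Put
$$\lambda=\mu+\mu',\qquad \xi=\frac{d\mu}{d\lambda}\,\sigma-\frac{d\mu'}{d\lambda}\,\sigma'.$$
Test with the bounded cylinder fields $Gv/(1+\|v\|^4)$, where $G$ is a cylinder function and $v\in C_c^\infty(\mathbb R^n;\mathbb R^n)$. By (A), $\langle v,\xi\rangle=0$ $\lambda$-a.e. for each $v$.

Let $v$ run through coordinate vectors multiplied by bump functions of rational balls. This countable family isolates each point of each configuration, so $\|\xi\|=0$ $\lambda$-a.e. Since $\sigma$ and $\sigma'$ are unit fields, the two densities agree. Thus $\mu=\mu'$ and $\sigma=\sigma'$ $\mu$-a.e. This proves (a).

**Step 5: De Giorgi's identity.** Let $F=1_E$ and fix $r$. For a.e. $\omega$ we have $1_{E_\omega}\in BV(D_k)$. By the De Giorgi–Federer theorem, $|D1_{E_\omega}|$ is then $\mathcal S^{nk-1}$ restricted to $\partial^*E_\omega\cap D_k$.

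The rest of $\partial^*E_\omega$ lies in $\partial(U^k)\setminus\Delta$, and it is $\mathcal S^{nk-1}$-null. To see this, cover $\partial(U^k)\setminus\Delta$ by countably many open balls $O$ that miss $\Delta$, and apply the trace theorem in the convex sets $O\cap U^k$. Integrating over $\omega$ gives
$$\mu_r=\rho_r|_{\partial_r^*E}.\tag{7}$$

Put $C_i=\bigcap_{j\ge i}\partial_j^*E$, so that $C_i\uparrow\partial^*E$. Since $\mu_i\le\mu_j$ for $j\ge i$, (7) shows that $\mu_i$ is concentrated on $C_i$. Hence $\mu$ is concentrated on $\partial^*E$.

For Borel $A$ and $j\ge i$, (7) also gives $\mu_j(A\cap C_i)=\rho_j(A\cap C_i)$. Let $j\to\infty$ and then $i\to\infty$. We get $\mu(A)=\rho^1(A\cap\partial^*E)$, which is (b).

**Step 6: coarea.** Integrate the Euclidean coarea formula for $F_\omega$ over $\omega$. Joint measurability in $(t,\omega)$ follows as in Proposition 4. By (4) and Tonelli's theorem,
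$$\mathcal V_{B_r}(F)=\int\mathcal V_{B_r}(1_{\{F>t\}})\,dt,\qquad \mu_r=\int\mu_r^t\,dt,$$
where $\mu_r^t$ is the measure of Proposition 4 for $1_{\{F>t\}}$. Monotone convergence in $r$ gives (c). ∎

## 4. The sets $\partial_r^*E$ and the measures $\rho_r$ are well defined

This section is independent of Sections 2 and 3. Its arguments are classical; compare [De], [F, 2.10.27] and [FP].

**The set $\partial_r^*E$ is Borel.** By Fubini's theorem, the volume of $E_\omega$, or of $B^k\setminus E_\omega$, in the ball of radius $s$ about $x$ is Borel in $(\omega,x)$. Upper densities can be computed along rational $s$. Finally, listing the points of $\gamma$ in $B$ in lexicographic order gives a Borel map $\gamma\mapsto(\omega,x)$.

**The integrand defining $\rho_r$ is measurable.** Let $Y$ be Polish and let $A\subset Y\times\mathbb R^d$ be Borel. We show that $y\mapsto\mathcal S^s(A_y)$ is universally measurable.

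Give $A$ a finer Polish topology with the same Borel sets [K, 13.1]. Let $\mathcal K$ be the Polish space of its compact subsets, and let $q$ be the projection to $\mathbb R^d$. The map $K\mapsto\mathcal S^s_\delta(qK)$ is upper semicontinuous on $\mathcal K$, because the covering balls are open. So $K\mapsto\mathcal S^s(qK)$ is Borel.

If $\mathcal S^s(A_y)>a$, then $A_y$ has a Borel subset of finite $\mathcal S^s$ measure greater than $a$. This follows from $\mathcal H^s\le\mathcal S^s\le2^s\mathcal H^s$ and the Besicovitch–Davies theorem [Da]: a Borel set of infinite $\mathcal H^s$ measure has compact subsets of arbitrarily large finite measure.

By inner regularity of finite measures on the Polish space $A$, the set $\{y:\mathcal S^s(A_y)>a\}$ is therefore the projection of the Borel set
$$\{(y,K)\in Y\times\mathcal K:\ K\subset\{y\}\times\mathbb R^d,\ \mathcal S^s(qK)>a\}.$$
It is thus analytic, hence universally measurable [K, 21.10].

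**The measures $\rho_r$ increase.** For Borel $A\subset\mathbb R^l\times\mathbb R^d$ and an integer $s\ge0$,
$$\int_{\mathbb R^l}\mathcal S^s(A_y)\,dy\le\mathcal S^{s+l}(A).\tag{8}$$
Indeed, sections of balls are balls, and $\int_{|y|<R}\alpha_s(R^2-|y|^2)^{s/2}dy=\alpha_{s+l}R^{s+l}$. Apply this to nearly optimal $\delta$-covers of $A$, and use Fatou's lemma as $\delta\to0$.

Now let $A\subset\Upsilon$ be Borel, let $r<r'$, and put $S=B_{r'}\setminus B_r$. Split $B_{r'}^N$ according to which points lie in $B_r$. For a configuration $\zeta$ outside $B_{r'}$, symmetry and (8) give
$$\frac{\mathcal S^{nN-1}(A_{(N,\zeta)})}{N!}\ \ge\sum_{\substack{k+j=N\\k\ge1}}\frac1{k!\,j!}\int_{S^j}\mathcal S^{nk-1}\big(A_{(k,\ \zeta+\delta_{y_1}+\dots+\delta_{y_j})}\big)\,dy.$$
The slice on the left refers to $B_{r'}$, and those on the right to $B_r$. Multiply by $e^{-|B_r|}e^{-|S|}$, sum over $N$, and integrate over $\zeta$. The result is $\rho_{r'}(A)\ge\rho_r(A)$.

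This completes everything needed for Theorem 1.

## 5. A consequence: the definitions of BV agree

For a cylinder function $G\ge0$, define the relaxed variation
$$\mathcal R_G(F)=\inf\Big\{\liminf_j\int G\,\|\nabla F_j\|\,d\pi:\ F_j\text{ cylinder functions},\ F_j\to F\text{ in }L^1(\pi)\Big\},$$
and put $\mathcal R=\mathcal R_1$. It is lower semicontinuous in $L^1(\pi)$.

Let $H^{1,2}$ be the domain of the closure of the form $\int\|\nabla G\|^2d\pi$ on cylinder functions, and let $T_t$ be its Markov semigroup. It maps $L^2$ into $H^{1,2}$ for $t>0$, and it is a strongly continuous contraction semigroup on $L^p$.

We use one formula of Albeverio, Kondratiev and Röckner [AKR, Proposition 4.1]. Write $e_f(\gamma)=\prod_{x\in\gamma}(1+f(x))$, and let $P_t$ be the Euclidean heat semigroup. Then
$$T_te_f=e_{P_tf}\qquad\text{for }f\in C_c^\infty(\mathbb R^n),\ -1<f\le0.\tag{9}$$

**Theorem 5.** *For $F\in L^p(\pi)$ with $1<p<\infty$,*
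$$\mathcal V(F)=\mathcal R(F)=\lim_{t\downarrow0}\mathcal V(T_tF).$$
*If $F\in L^2$, then $\mathcal V(T_tF)=\int\|\nabla T_tF\|\,d\pi$. If $\mathcal V(F)<\infty$, then $\mathcal R_G(F)=\int G\,d|DF|$ for every cylinder function $G\ge0$.*

For $p=2$, together with Theorem 1(c), this gives [BS, Theorems 5.18 and 7.1].

*Proof.* **The semigroup.** Let $B=[-R,R]^n$. The Neumann heat semigroup $N_t$ on the cube $B^k$ acts by extending $u$ through reflections in the faces and then applying $P_t$. Reflection creates no jumps, so the extension has variation $2^{nk}\operatorname{Var}(u,U^k)$ on the torus of side $4R$. Convolution does not increase this variation, so
$$\operatorname{Var}(N_tu,U^k)\le\operatorname{Var}(u,U^k).$$
For symmetric $u$, Lemma 2 applied to symmetrised test fields gives $\operatorname{Var}(u,U^k)=\operatorname{Var}(u,D_k)$.

Define a contraction $T_t^R$ of $L^p(\pi)$ by $(T^R_tF)_\omega=N_tF_\omega$. By (4),
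$$\mathcal V_B(T_t^RF)\le\mathcal V(F).\tag{10}$$

We claim that $T_t^RF\to T_tF$ in $L^p$ as $R\to\infty$. For $f$ as in (9) and large $R$, we have $T_t^Re_f=e_{f_R}$ with $f_R=1_BN_tf$. Now $f_R\le P_tf\le0$ on $B$, and both functions have integral $\int f$ over $\mathbb R^n$. Using $|\prod a_i-\prod b_i|\le\sum|a_i-b_i|$ for numbers in $[0,1]$, we get
$$\int|e_{f_R}-e_{P_tf}|^p\,d\pi\le\int_{\mathbb R^n}|f_R-P_tf|\,dx=2\int_{B^c}|P_tf|\,dx\longrightarrow0.$$
The $e_f$ span an algebra of bounded functions that contains $1$ and generates the Borel sets. This algebra is dense in $L^p$, which proves the claim.

Test (10) against a fixed cylinder field and let $R\to\infty$. This gives $\mathcal V(T_tF)\le\mathcal V(F)$. Since $\mathcal V$ is lower semicontinuous in $L^p$, it follows that $\mathcal V(T_tF)\to\mathcal V(F)$ as $t\downarrow0$.

**The inequality $\mathcal R\le\mathcal V$.** For a cylinder function $H$ and a cylinder field $V$, Lemma 2 with $u=1$ and $\phi=\pm(HV)_\omega$ gives
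$$\int H\operatorname{div}V\,d\pi=-\int\langle\nabla H,V\rangle\,d\pi.\tag{11}$$
This extends to $H\in H^{1,2}$. By the uniqueness in Theorem 1, $|DH|=\|\nabla H\|\,\pi$. Since cylinder functions are dense in $H^{1,2}$,
$$\mathcal R(H)\le\int\|\nabla H\|\,d\pi=\mathcal V(H).$$
For $F\in L^2$, take $H=T_tF$ and let $t\downarrow0$ to get $\mathcal R(F)\le\mathcal V(F)$.

For $F\in L^p$, apply this to the truncations $\max(-N,\min(F,N))$ and let $N\to\infty$. Truncation does not increase Euclidean variation, so by (4) it does not increase $\mathcal V$.

**The converse and the weighted identity.** We may assume $0\le G\le1$. Let $F_j\to F$ in $L^1$ be cylinder functions, let $V$ be a cylinder field with $\|V\|\le1$, and put $\beta_N(s)=N\tanh(s/N)$. By (11),
$$\int\beta_N(F_j)\operatorname{div}(GV)\,d\pi\le\int G\,\|\nabla F_j\|\,d\pi.$$
Let $j\to\infty$ and then $N\to\infty$ to get $L(GV)\le\mathcal R_G(F)$. With $G=1$, this gives $\mathcal V(F)\le\mathcal R(F)$.

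Now suppose $\mathcal V(F)<\infty$. By (6),
$$L(V)\le\mathcal R_G(F)+\int(1-G)\,d|DF|.$$
Taking the supremum over $V$ gives $\int G\,d|DF|\le\mathcal R_G(F)$. The same holds for $1-G$. Since
$$\mathcal R_G(F)+\mathcal R_{1-G}(F)\le\mathcal R(F)=|DF|(\Upsilon),$$
both inequalities are equalities. ∎

## 6. The integral in (2) need not converge absolutely

Fix a nonzero $f\in C_c^\infty(\mathbb R^n)$. Regard $v=\nabla f$ as a cylinder field, and put $w=\|v\|$. The law of $w^2=(|\nabla f|^2)^*$ under $\pi$ charges every open interval in $(0,\infty)$. We can therefore choose $G_j=\psi_j(w^2)$, with $0\le\psi_j\in C_c^\infty((16^j,16^{j+1}))$, such that $\int G_jw\,d\pi=2^{-j}$.

Take $\varepsilon_j>0$ so small that
$$\varepsilon_jG_j\le1,\qquad \varepsilon_j\int(1+w)\|\nabla G_j\|\,d\pi\le2^{-j}.$$
The mean of $|\cos|$ exceeds $1/2$, so some phase $a_j$ satisfies $\int G_jw\,|\cos(f^*/\varepsilon_j+a_j)|\,d\pi\ge2^{-j-1}$. Put $F_j=\varepsilon_jG_j\sin(f^*/\varepsilon_j+a_j)$. Since $w\ge4^j$ on the support of $G_j$,
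$$\int\|\nabla F_j\|\,d\pi\le2^{1-j},\qquad \int|\langle v,\nabla F_j\rangle|\,d\pi\ge2^{j-1}-2^{-j}.$$

The $F_j$ have disjoint supports, so $F=\sum_jF_j$ is bounded. By (11) and uniqueness, $\mathcal V(F)<\infty$ and $\sigma\,|DF|=-\sum_j\nabla F_j\,\pi$. Hence $\int|\langle v,\sigma\rangle|\,d|DF|=\infty$.

## References

[AKR] S. Albeverio, Yu. G. Kondratiev, M. Röckner, *Analysis and geometry on configuration spaces*, J. Funct. Anal. 154 (1998), 444–500.

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

[BS] E. Bruè, K. Suzuki, *BV functions and sets of finite perimeter on configuration spaces*, Calc. Var. Partial Differential Equations 64 (2025), article 177; arXiv:2109.06078. Numbering follows the arXiv version.

[Da] R. O. Davies, *Subsets of finite measure in analytic sets*, Indag. Math. 14 (1952), 488–489.

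[De] C. Dellacherie, *Ensembles analytiques, capacités, mesures de Hausdorff*, Lecture Notes in Math. 295, Springer, 1972.

[DM] S. Di Marino, *Sobolev and BV spaces on metric measure spaces via derivations and integration by parts*, arXiv:1409.5620.

[F] H. Federer, *Geometric Measure Theory*, Springer, 1969.

[FP] D. Feyel, A. de La Pradelle, *Hausdorff measures on the Wiener space*, Potential Anal. 1 (1992), 177–189.

[FH] M. Fukushima, M. Hino, *On the space of BV functions and a related stochastic calculus in infinite dimensions*, J. Funct. Anal. 183 (2001), 245–268.

[H] M. Hino, *Sets of finite perimeter and the Hausdorff–Gauss measure on the Wiener space*, J. Funct. Anal. 258 (2010), 1656–1681; arXiv:0907.0056.

[K] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
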